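# Complexity vs. Vorticity for General AdS₅ Black Holes

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

Holographic bounds on the growth of specific complexity rest on an inequality for the black hole quantity $ST/\mathcal M$: entropy times temperature, divided by mass. For AdS₅-Kerr, McInnes found that rotation lowers the bound. We strengthen this in two ways. First, we find the optimal bound for two independent angular momenta, and extend it to the charged black holes of minimal gauged supergravity. Second, we show that the effect does not depend on having an exact solution. Consider any stationary AdS₅ black hole whose exterior has a maximal spin slice and whose matter obeys the dominant and strong energy conditions. We prove that $ST\le 2\mathcal M$, and that $ST\le 100\,[\mathcal M-(|\mathcal J_a|+|\mathcal J_b|)/L]$, where $\mathcal J_a,\mathcal J_b$ are the angular momenta and $L$ is the AdS length. No spatial symmetry is assumed. We do not claim that these two constants are optimal, but the linear vanishing of the second bound is.

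## 1. Rotation and Complexity Beyond AdS₅-Kerr

The complexity of a thermal holographic state is expected to grow at a rate controlled by $ST$, the product of its entropy and temperature [1, 2, 3]. In the normalization used by McInnes [4], the proposal is that the complexity per unit energy, $\hat{\mathsf C}$, obeys $d\hat{\mathsf C}/dt\le (3/2\pi)\,ST/\mathcal M$. That step is heuristic, and we add nothing to it. Our subject is the next step, which belongs to classical gravity: how large can $ST/\mathcal M$ be?

Let $\mathcal A=\mathcal J_a/\mathcal M$ and $\mathcal B=\mathcal J_b/\mathcal M$ be the specific angular momenta of a five-dimensional black hole. The main result of [4] is that, for AdS₅-Kerr,

$$\frac{ST}{\mathcal M}<\frac43\,\mathcal F,\qquad \mathcal F=2-\sqrt{1+\frac{3(\mathcal A^2+\mathcal B^2)}{L^2}} .\tag{1}$$

Thus rotation suppresses the growth of complexity. (See [5] for later work on the singly rotating case.)

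This leaves three questions. The computation in [4] has $\mathcal B=0$, and the general form of (1) is inferred from the symmetry between the two rotations. That symmetry does not fix a function of two variables, so what is the true bound? Does it survive the addition of charge, as [4] expects? And is the suppression a property of one family of metrics, or of AdS black holes in general?

We answer the first two questions for the charged rotating black holes of minimal gauged supergravity [6], which include AdS₅-Kerr and AdS₅-Reissner-Nordström. Normalize the charge $\mathcal Q$ so that a static supersymmetric state has $\mathcal M=\sqrt3\,|\mathcal Q|$. We will show that

$$\mathcal M>\Pi+\sqrt{\Pi^2+\frac{\mathcal J_a^2}{L^2}}+\sqrt{\Pi^2+\frac{\mathcal J_b^2}{L^2}},\qquad \Pi=\sqrt{\frac{(ST)^2}{16}+\frac{\mathcal Q^2}{3}} .\tag{2}$$

In particular $|\mathcal A|+|\mathcal B|<L$, so there is a unique positive $\mathcal G$ with

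$$\mathcal G+\sqrt{\mathcal G^2+9\mathcal A^2/L^2}+\sqrt{\mathcal G^2+9\mathcal B^2/L^2}=3 .\tag{3}$$

The left side of (3) increases with $\mathcal G$, so (2) is equivalent to

$$\left(\frac{ST}{\mathcal M}\right)^2+\frac{16}{3}\left(\frac{\mathcal Q}{\mathcal M}\right)^2<\left(\frac43\,\mathcal G\right)^2 .\tag{4}$$

We will see that $\mathcal G=\mathcal F$ if $\mathcal{AB}=0$, that $\mathcal G<\mathcal F$ otherwise, and that *no smaller function of $\mathcal A$ and $\mathcal B$ can replace $\mathcal G$*.

Our main result answers the third question. Take a stationary, asymptotically AdS₅ black hole with a bifurcate horizon. Suppose that its exterior has a maximal spin slice, and that its matter obeys the dominant and strong energy conditions. (Section 3 gives the precise hypotheses.) Then

$$ST\le 2\,\mathcal M,\tag{5}$$

$$ST\le 100\left(\mathcal M-\frac{|\mathcal J_a|+|\mathcal J_b|}{L}\right).\tag{6}$$

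The horizon may have any topology, and the metric need not be known. According to (6), *$ST/\mathcal M$ is forced to zero, for all of these black holes, as $|\mathcal A|+|\mathcal B|$ approaches $L$*.

The earlier bounds of this kind that we know require an explicit solution or a large symmetry group. With static spherical symmetry, positive-energy matter lowers the temperature at fixed horizon area; see [7] for the AdS case. Recently Lu, Lü and Yang [8] proved the sharp bound, $ST\le\frac43\mathcal M$ in five dimensions, for static planar-symmetric branes obeying the null energy condition. Growth rates of specific complexity proposals have been bounded under energy conditions by Yang [9], and, with spherical or planar symmetry, by Engelhardt and Folkestad [10]. Without symmetry one has the inequality $\mathcal M\ge(|\mathcal J_a|+|\mathcal J_b|)/L$ of Chruściel, Maerten and Tod [11], to which (6) adds a horizon term. The recent Penrose inequality for three-dimensional maximal AdS data [12] controls the horizon area, but does not involve the temperature.

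Our proof of (5) and (6) starts from Witten's spinor method [13], with the horizon boundary conditions of [14]. Its closest relative is Bray's asymptotically flat mass-capacity inequality [15]. From there, and from [16], we take the idea of doubling the exterior across the horizon. The use of a refined Kato inequality in such arguments is familiar from Herzlich's work [17]. The new ingredient is a pair of currents, with non-negative divergences, which tie the spinors to the surface gravity.

We prove (2) in Section 2, and (5) and (6) in Sections 3 and 4. In Section 5 we compare the general bounds with the exact solutions. Throughout these sections $L=1$, and $G$ is the five-dimensional Newton constant.

## 2. Charged AdS₅ Black Holes with Two Angular Momenta

The black holes of [6] have parameters $m,q,a,b$, with $|a|,|b|<1$, and a horizon at $r_H>0$. Put

$$\Xi_a=1-a^2,\qquad \Xi_b=1-b^2,\qquad \lambda=\frac{\pi}{4G\,\Xi_a\Xi_b},$$

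$$x=r_H^2,\qquad y=\frac{(ab+q)^2}{x},\qquad h=1+a^2+b^2,\qquad f=a^2+b^2+a^2b^2 .$$

The horizon equation, and the temperature and entropy given in equations (8) and (9) of [6], become

$$2m=x^2+hx+f+y,\qquad ST=4\lambda p,\qquad 4p\equiv 2x^2+hx-y .\tag{7}$$

Define $c_a=(1+a^2)/\Xi_a$ and $s_a=2a/\Xi_a$, so that $c_a^2-s_a^2=1$ and $2/\Xi_a=1+c_a$; likewise for $b$. Equations (10)–(12) of [6] then read

$$\mathcal Q=\sqrt3\,\lambda q,\qquad \mathcal J_a=\lambda(ms_a+qb\,c_a),\qquad \mathcal J_b=\lambda(ms_b+qa\,c_b),$$

$$\mathcal M=\lambda m+\lambda(mc_a+qb\,s_a)+\lambda(mc_b+qa\,s_b).\tag{8}$$

Notice that $\Pi^2=\lambda^2(p^2+q^2)$.

From (7),

$$m-p=\frac f2+\frac{hx+3y}{4}>0,\qquad m+p=\frac f2+\frac{3hx+y}{4}+x^2>0 .$$

We also have $(hx+3y)(3hx+y)=16hxy+3(hx-y)^2$. Dropping the positive term $x^2$ and using the Cauchy-Schwarz inequality, we find

$$\sqrt{m^2-p^2}>\frac f2+\sqrt{hxy}=\frac f2+\sqrt h\,|ab+q| .$$

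Now $h\ge 1+b^2$, and $f=b^2+a^2(1+b^2)\ge2|ab|\sqrt{1+b^2}$. The right side is therefore at least $\sqrt{1+b^2}\,(|ab|+|ab+q|)\ge\sqrt{1+b^2}\,|q|$. Hence

$$m^2-q^2b^2>p^2+q^2,\tag{9}$$

and the same holds with $a$ in place of $b$.

In particular $m>|qb|$, so the second term of $\mathcal M$ in (8) is positive. That term and $\mathcal J_a$ are the components of a Lorentz boost of $\lambda(m,qb)$. The third term and $\mathcal J_b$ are related in the same way. Thus

$$\mathcal M=\lambda m+\sqrt{\lambda^2(m^2-q^2b^2)+\mathcal J_a^2}+\sqrt{\lambda^2(m^2-q^2a^2)+\mathcal J_b^2}.\tag{10}$$

Inserting (9) into each of the three terms gives (2).

To see that $\mathcal G$ is optimal, prescribe $\mathcal A,\mathcal B$ with $|\mathcal A|+|\mathcal B|<1$. Set $q=0$, $s_a=3\mathcal A/\mathcal G$ and $s_b=3\mathcal B/\mathcal G$. By (3), $1+c_a+c_b=3/\mathcal G$. By (8), the black hole then has the prescribed specific angular momenta for every $r_H$, and

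$$\frac{ST}{\mathcal M}=\frac43\,\mathcal G\,\frac pm\;\longrightarrow\;\frac43\,\mathcal G\qquad(r_H\to\infty).\tag{11}$$

This is the limit in which the black hole is dual to a rigidly rotating conformal fluid [18].

Finally we compare with (1). The function $\mathcal F$ solves $2\mathcal F+\sqrt{\mathcal F^2+9\mathcal A^2+9\mathcal B^2}=3$. On the other hand, squaring both sides shows that

$$\sqrt{\mathcal G^2+9\mathcal A^2}+\sqrt{\mathcal G^2+9\mathcal B^2}\ \ge\ \mathcal G+\sqrt{\mathcal G^2+9\mathcal A^2+9\mathcal B^2},$$

with equality exactly when $\mathcal{AB}=0$. So $\mathcal G\le\mathcal F$, with the same equality case.

This proves (1) for two rotations and any charge in this family, and it shows that (1) can be far from optimal. For $\mathcal A=\mathcal B$ one has $\mathcal G=2\sqrt{1-3\mathcal A^2}-1$. As $\mathcal A\to\frac12$ this tends to zero, while $\mathcal F$ tends to $2-\sqrt{5/2}\approx0.42$.

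## 3. General Stationary AdS₅ Black Holes

We now leave exact solutions behind. All fields are smooth, and we assume the following.

**(i)** The spacetime satisfies $G_{\mu\nu}-6g_{\mu\nu}=\tau_{\mu\nu}$, where $\tau_{\mu\nu}$ is $8\pi G$ times the matter stress tensor. This tensor, which does not include the cosmological term, obeys the dominant and strong energy conditions.

**(ii)** There is a connected, complete, spacelike spin hypersurface $\Sigma$ with compact boundary $H$. Its future unit normal is $n$, its metric is $g$, and its extrinsic curvature $K$ is trace-free. Outside a compact set, $\Sigma$ is a single end on which $g$ approaches $g_0=dr^2+\sinh^2r\,d\Omega_3^2$. There $g-g_0$, $K$ and their first two derivatives are $O(e^{-\delta r})$ for some $\delta>2$, and $e^r\tau(n,n)$ is integrable.

**(iii)** $H$ is the bifurcation surface of a Killing field $\xi$, with surface gravity $\kappa>0$. The lapse $N=-\xi\cdot n$ satisfies $|N-\cosh r|+|D(N-\cosh r)|=o(e^r)$, where $D$ is the connection on $\Sigma$.

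The last condition is the usual normalization, $\xi\sim\partial_t+\Omega_a\partial_{\phi_a}+\Omega_b\partial_{\phi_b}$. The quantities $\mathcal M,\mathcal J_a,\mathcal J_b$ are the Hamiltonian charges of [11], and $ST=\kappa A_H/8\pi G$, where $A_H$ is the area of $H$. We write $\nu$ for the unit normal to $H$ pointing into $\Sigma$, and $\oint_R$ for the outward flux through the sphere $r=R$.

### The matter

Let $\rho=\tau(n,n)$, $j_i=D^lK_{li}=\pm\tau(n,e_i)$, and $s=\rho+\frac13\tau^\mu{}_\mu$. The energy conditions give $\epsilon\equiv\rho-|j|\ge0$ and $s\ge0$. We will also need

$$\rho-s\le\tfrac23\epsilon+\sqrt{2\rho\epsilon}.\tag{12}$$

To prove this, choose an orthonormal frame on $\Sigma$ with $\tau(n,e_1)=-|j|$. Recall that the dominant energy condition makes $\tau$ non-negative on every pair of future causal vectors. Taking both to be $n+e_1$ gives $\tau_{11}\ge2|j|-\rho$.

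Next let $n'=(n+ce_1)/\sqrt{1-c^2}$ with $0\le c<1$, and let $A\in\{2,3,4\}$. Adding the two inequalities $\tau(n\pm e_A,n'\pm e_A)\ge0$ gives $\tau_{AA}\ge-(\rho-c|j|)/\sqrt{1-c^2}$. Optimizing over $c$, we get $\tau_{AA}\ge-\sqrt{\rho^2-|j|^2}\ge-\sqrt{2\rho\epsilon}$. Since $3s=2\rho+\sum_i\tau_{ii}$, (12) follows.

It is convenient to treat (5) and (6) together, by means of the following notation.

| | $k$ | $\mu$ | $\ell$ | $\sigma$ | $\mathcal E$ |
|---|---|---|---|---|---|
| Case I | $0$ | $\rho+\frac12\lvert K\rvert^2$ | $0$ | $0$ | $\mathcal M$ |
| Case II | $K$ | $\rho$ | $j$ | $\min(s,\rho)$ | $\mathcal M-\lvert\mathcal J_a\rvert-\lvert\mathcal J_b\rvert$ |

In both cases the constraint equations give

$$R_g+12=2\mu+|k|^2,\qquad D^lk_{li}=\ell_i,\qquad|\ell|\le\mu,\tag{13}$$

where $R_g$ is the scalar curvature of $\Sigma$. So in both cases $(g,k)$ are maximal initial data obeying the dominant energy condition.

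### The lapse

The flow of $\xi$ carries $\Sigma$ to other maximal slices. The evolution equation for the mean curvature therefore gives

$$\Delta N=(4+|K|^2+s)\,N .$$

Since $\xi$ vanishes on $H$, so does $N$. The maximum principle gives $N\ge0$, and so $\partial_\nu N=\kappa$ on $H$. Also $H$, being a fixed set of isometries, is totally geodesic in spacetime. Hence $\nu$ is parallel along $H$, and the components of $K$ tangent to $H$ vanish. Maximality then gives $K_{\nu\nu}=0$.

Let $w$ be the solution of

$$\Delta w=(4+|k|^2+\sigma)\,w,\qquad w|_H=1,\qquad w\to0\ \text{ at infinity}.\tag{14}$$

The potential is bounded, locally Lipschitz, and at least $4$. So $w$ can be constructed by exhaustion, is $C^2$, and satisfies $0<w\le1$. At large $r$,

$$(\Delta-4)(e^{-4r}-e^{-5r})=-6e^{-5r}+O(e^{-6r})<0 .$$

A multiple of $e^{-4r}-e^{-5r}$ is thus a barrier, and interior elliptic estimates give $w+|Dw|=O(e^{-4r})$.

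The potential in (14) does not exceed the one in the equation for $N$, so $\operatorname{div}(w\,DN-N\,Dw)\ge0$. Integrating, we have

$$\oint_R(w\,DN-N\,Dw)\ \ge\ \kappa A_H .\tag{15}$$

This is how the temperature enters the argument.

### The spinors

We use Hermitian Clifford matrices $\Gamma_0,\Gamma_1,\dots,\Gamma_4$, which anticommute and square to one, with $\Gamma_0$ parallel. Put $\tilde\Gamma_i=i\Gamma_i\Gamma_0$. These are also Hermitian, anticommute with each other, and square to one. The matrices $\Gamma_i$ and $\tilde\Gamma_l$ anticommute if $i=l$, and commute otherwise. For a spinor field $\psi$, define

$$\Phi_i=k_{il}\tilde\Gamma_l\psi,\qquad \Theta_i=D_i\psi-\tfrac12\Gamma_i\psi+\tfrac12\Phi_i,$$

$$V=|\psi|^2,\quad X_i=\langle\psi,\Gamma_i\psi\rangle,\quad Y_i=\langle\psi,\tilde\Gamma_i\psi\rangle,\quad U_i=X_i-k_{il}Y_l,\quad Z_i=2\,\mathrm{Re}\langle\psi,\Theta_i\rangle .$$

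Then $|X|,|Y|\le V$ and $|\Phi|^2=|k|^2V$. Since $k$ is trace-free, $\Gamma_i\Phi_i=0$. Witten's equation $\Gamma_i\Theta_i=0$ therefore reads

$$\Gamma_iD_i\psi=2\psi .\tag{16}$$

Every solution of (16) satisfies

$$\begin{aligned}DV&=U+Z,\\ \operatorname{div}U&=(4+|k|^2)V-2\,\mathrm{Re}\langle\Phi,\Theta\rangle-\ell\cdot Y,\\ \operatorname{div}Z&=2|\Theta|^2+\mu V+\ell\cdot Y .\end{aligned}\tag{17}$$

The first line follows from the definitions. For the second, (16) gives $\operatorname{div}X=4V$, while

$$D_i(k_{il}Y_l)=\ell\cdot Y+2\,\mathrm{Re}\langle\Phi_i,D_i\psi\rangle=\ell\cdot Y+2\,\mathrm{Re}\langle\Phi,\Theta\rangle-|k|^2V .$$

For the third, the Lichnerowicz formula gives $D_iD_i\psi=(4+R_g/4)\psi$, and we have $|D\psi|^2=|\Theta-\frac12\Phi|^2+V$. With (13), these yield

$$\Delta V=2|\Theta|^2-2\,\mathrm{Re}\langle\Phi,\Theta\rangle+(4+|k|^2+\mu)V,$$

and we subtract the second line.

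We also need two pointwise estimates:

$$|Z|^2\le3V|\Theta|^2,\qquad |U|^2\le\tfrac34(4+|k|^2)\,V^2 .\tag{18}$$

Let $e_1$ be any unit vector. From $\Gamma_1\Theta_1=-\sum_{A=2}^4\Gamma_A\Theta_A$ we get $|\Theta_1|^2\le\frac34|\Theta|^2$, which proves the first estimate.

For the second, choose $e_2$ so that $k_{13}=k_{14}=0$. Then $U_1$ is the expectation value of $(\Gamma_1-k_{12}\tilde\Gamma_2)-k_{11}\tilde\Gamma_1$. The bracket has norm at most $1+|k_{12}|$, and it anticommutes with $\tilde\Gamma_1$. Hence

$$U_1^2/V^2\le(1+|k_{12}|)^2+k_{11}^2\le3+\tfrac32k_{12}^2+k_{11}^2 .$$

Because $k$ is trace-free, $|k|^2\ge\frac43k_{11}^2+2k_{12}^2$, and the estimate follows. In Case I we have the better bound $|U|\le V$.

We take the following facts from the AdS positive energy theorem ([11], Theorem 2.1 with its proof, and Lemma 3.5; see also [14, 19]), applied to the data $(g,k)$. There is a Killing spinor $\psi_0$ of $g_0$ with $|\psi_0|^2=\cosh r$, whose associated Hamiltonian charge is $\mathcal E$. Transfer it to the end of $\Sigma$, and cut it off near $H$. Since $H$ is both future and past marginally trapped, both signs of the boundary condition of [14] are allowed. So there are *two* solutions $\psi_\pm=\psi_0+\eta_\pm$ of (16), with $\eta_\pm$, $D\eta_\pm$ and $\Theta_\pm$ square integrable, such that

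$$\tilde\Gamma_\nu\psi_\pm=\pm\psi_\pm\ \text{ on }H,\qquad \lim_{R\to\infty}\oint_RZ_\pm=8\pi G\,\mathcal E .\tag{19}$$

(Existence is particularly simple here. With either boundary condition, $\Gamma_iD_i$ is skew-adjoint [20], so $\Gamma_iD_i-2$ is invertible on square-integrable spinors.)

On $H$ we have

$$U_\pm\cdot\nu=Z_\pm\cdot\nu=0 .\tag{20}$$

Indeed, let $A$ label directions tangent to $H$. The matrices $\Gamma_\nu$ and $\tilde\Gamma_A$ anticommute with $\tilde\Gamma_\nu$, so $X_\nu=Y_A=0$. As $k_{\nu\nu}=0$, this gives $U_\nu=0$. Next, (16) says that $D_\nu\psi_\pm=\Gamma_\nu(2-\Gamma_AD_A)\psi_\pm$. Both $\Gamma_A$ and $D_A$ commute with $\tilde\Gamma_\nu$, the latter because $\nu$ is parallel along $H$. So $D_\nu\psi_\pm$ has the opposite $\tilde\Gamma_\nu$ eigenvalue to $\psi_\pm$. Thus $\partial_\nu V_\pm=0$, and so $Z_\nu=0$.

From now on we work with

$$\psi=\tfrac12(\psi_++\psi_-),\qquad\chi=\tfrac12(\psi_+-\psi_-).$$

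Both solve (16). The first approaches $\psi_0$, and the second decays. One can think of them as the two halves of a single spinor on the doubled exterior.

On $H$ the spinors $\psi_\pm$ are orthogonal. Also, for any of our quadratic quantities, the sum of its values on $\psi$ and $\chi$ is the average of its values on $\psi_\pm$. With (19) and (20), this gives

$$V_\psi=V_\chi,\qquad(U_\psi+U_\chi)\cdot\nu=(Z_\psi+Z_\chi)\cdot\nu=0\qquad\text{on }H,\tag{21}$$

and $\oint_R(Z_\psi+Z_\chi)\to8\pi G\,\mathcal E$.

## 4. Bounding $ST$: Two Currents

Let $\alpha,\beta,\gamma$ be polynomials in $w$, and put $u=\alpha w+\beta$. To a solution of (16) we attach the current

$$I=\alpha V\,Dw+\beta\,U+\gamma\,Z .$$

By (14) and (17),

$$\begin{aligned}\operatorname{div}I={}&\alpha'V|Dw|^2+(\alpha+\beta')\,U\cdot Dw+u\,(4+|k|^2)V\\&+(\alpha+\gamma')\,Z\cdot Dw+2\gamma|\Theta|^2-2\beta\,\mathrm{Re}\langle\Phi,\Theta\rangle+\mathcal R,\end{aligned}\tag{22}$$

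where the matter contributes $\mathcal R=(\alpha w\sigma+\gamma\mu)V+(\gamma-\beta)\,\ell\cdot Y$.

We use one triple $(\alpha,\beta,\gamma)$ for $\psi$, and another, $(\bar\alpha,\bar\beta,\bar\gamma)$, for $\chi$. We require

$$\begin{gathered}\alpha(0)=1,\qquad\beta(0)=0,\qquad\beta'(0)=-1,\qquad\gamma(0)=C,\\ \bar\alpha(1)=-\alpha(1),\qquad\bar\beta(1)=\beta(1),\qquad\bar\gamma(1)=\gamma(1).\end{gathered}\tag{23}$$

*We claim that, if (23) holds and both currents have non-negative divergence, then $ST\le C\mathcal E$.*

By (21) and the second line of (23), the flux of $I_\psi+I_\chi$ through $H$ vanishes. Hence $\oint_R(I_\psi+I_\chi)\ge0$ for all large $R$. We evaluate this along a sequence $R\to\infty$ on which the surface integrals of $|\eta_\pm|^2+|D\eta_\pm|^2+|\Theta_\pm|^2$ tend to zero. Such a sequence exists because these functions are integrable.

Along this sequence the fluxes of $I_\chi$ and $Z_\chi$ tend to zero, since both are bounded by a multiple of $|\chi|^2+|D\chi|^2$. In particular $\oint_RZ_\psi\to8\pi G\mathcal E$. For $\psi$, the first line of (23) gives

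$$I_\psi=V\,Dw-w\,DV+CZ+O\big(wV|Dw|+w^2V+w|Z|\big).$$

The sphere has area $O(e^{3R})$, and $|\psi_0|+|D\psi_0|=O(e^{R/2})$. So the surface integral of $V$ is $O(e^{4R})$, while those of $|Z|$ and of $|V-\cosh r|+|D(V-\cosh r)|$ are $o(e^{2R})$.

Since $w+|Dw|=O(e^{-4r})$, the error terms contribute nothing in the limit. For the same reason, and by (iii), we may replace $V$ by $N$ in the first two terms. Then (15) gives

$$0\le-\kappa A_H+8\pi G\,C\,\mathcal E,$$

which is the claim. It remains to choose the polynomials.

### Case I

Here $\Phi=0$, and $\mathcal R=\gamma\mu V$. Suppose that $u>0$ and $\gamma>0$. Use $|U|\le V$ and the first estimate in (18), and complete two squares in (22). This shows that $\operatorname{div}I\ge0$ provided that

$$\alpha'\ \ge\ \frac{(\alpha+\beta')^2}{16u}+\frac{3(\alpha+\gamma')^2}{8\gamma}\qquad(0<w\le1).\tag{24}$$

We take

$$\begin{aligned}\alpha&=1+\tfrac32w,&\beta&=-w+\tfrac{15}4w^2,&\gamma&=2+\tfrac58w-\tfrac34w^2,\\ \bar\alpha&=-\tfrac72+w,&\bar\beta&=\tfrac72w-\tfrac34w^2,&\bar\gamma&=\tfrac18+3w-\tfrac54w^2 .\end{aligned}$$

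At $w=1$ the two triples equal $(\pm\frac52,\frac{11}4,\frac{15}8)$, so (23) holds with $C=2$.

For $\psi$ we have $u=\frac{21}4w^2$, $\alpha+\beta'=9w$, $\alpha+\gamma'=\frac{13}8$ and $\gamma\ge\frac{15}8$. The right side of (24) is at most $\frac{27}{28}+\frac{169}{320}$, which is less than $\alpha'=\frac32$.

For $\chi$ we have $\bar u=\frac14w^2$, $\bar\alpha+\bar\beta'=-\frac12w$ and $\bar\alpha+\bar\gamma'=-\frac12(1+3w)$. So (24) reduces to $(1+3w)^2\le10\bar\gamma$. This holds because

$$10\bar\gamma-(1+3w)^2=\tfrac14+24w-\tfrac{43}2w^2>0\qquad(0\le w\le1).$$

This proves (5).

### Case II

Now we take

$$\begin{aligned}\alpha&=1+w+15w^2,&\beta&=-w+w^2+19w^3,&\gamma&=100-w-\tfrac12w^2-5w^3,\\ \bar\alpha&=-17,&\bar\beta&=2+17w,&\bar\gamma&=\tfrac{153}2+17w .\end{aligned}$$

At $w=1$ the triples equal $(\pm17,19,\frac{187}2)$, so (23) holds with $C=100$. For both triples $\alpha+\gamma'=0$, which removes the term in $Z\cdot Dw$ from (22). Furthermore,

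$$2\gamma|\Theta|^2-2\beta\,\mathrm{Re}\langle\Phi,\Theta\rangle\ \ge\ -\frac{\beta^2}{2\gamma}\,|k|^2V\ \ge\ -\frac{\beta^2}{2\gamma}\,(4+|k|^2)V .$$

Put $v=u-\beta^2/(2\gamma)$. By the second estimate in (18), we have $\operatorname{div}I\ge\mathcal R$ provided that

$$\alpha'\ge0,\qquad v\ge0,\qquad\alpha'v\ge\tfrac3{16}(\alpha+\beta')^2 .\tag{25}$$

For $\chi$, both $\bar\alpha'$ and $\bar\alpha+\bar\beta'$ vanish, and $\bar u=2$. So we need only $(2+17w)^2\le4\bar\gamma$. This holds at $w=0$ and at $w=1$ (where it reads $361\le374$), and therefore in between, by convexity.

For $\psi$ we have $u=2w^2+34w^3$, $\alpha'=1+30w$ and $\alpha+\beta'=3w+72w^2$. On $[0,1]$, $|\beta|\le w(1+18w)$, so $\beta^2\le w^2(1+360w)$. Also $2\gamma\ge187$. It follows that $v\ge w^2(1.99+32.07w)$, and hence

$$\alpha'v-\tfrac3{16}(\alpha+\beta')^2\ \ge\ w^2\,(0.3025+10.77w-9.9w^2)\ \ge\ 0 .$$

So (25) holds for both currents.

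There remains the matter term. For both triples $\gamma\ge\beta$, and $\ell\cdot Y\ge-|j|V$. Therefore

$$\mathcal R\ \ge\ V\big[\,u\rho+(\gamma-\beta)\,\epsilon-\alpha w\,(\rho-\sigma)\,\big].$$

For $\chi$, every term is non-negative, because $\bar\alpha<0$ and $\sigma\le\rho$.

For $\psi$, note that $\rho-\sigma=\max(0,\rho-s)$ obeys the bound (12), and that $\gamma-\beta-\frac23\alpha w\ge\frac{187}2-19-\frac{34}3>63$. So

$$\mathcal R\ \ge\ V\big[\,u\rho+63\,\epsilon-\alpha w\sqrt{2\rho\epsilon}\,\big].$$

This is non-negative if $\alpha^2w^2\le126u$. That is so, since $\alpha^2\le(1+16w)^2\le1+288w\le126(2+34w)$.

Both divergences are thus non-negative, and (6) is proved.

## 5. Testing the Bounds: Exact and Unknown Solutions

The hypotheses of Section 3 cover a large class. Maxwell and Yang-Mills fields obey both energy conditions, and gauge Chern-Simons terms do not contribute to the stress tensor. The maximal slice is automatic for static metrics. It is also automatic for rotating metrics with the usual $t$–$\phi$ reflection symmetry, since the shift vector of the slices $t=\text{const}$ is then divergence-free.

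In particular, (5) and (6) apply to rotating charged black holes of this form in pure Einstein-Maxwell-AdS₅ theory. The lack of an explicit metric prevented these from being treated in [4]. The bounds apply equally to any black rings or deformed horizons satisfying (i)–(iii).

They apply, too, to AdS₅-Kerr, whose Hamiltonian charges are the thermodynamic ones used in Section 2 (see [21] for the equivalence of the definitions). This lets us measure how much has been lost. With $\mathcal A=\mathcal B=0$, (11) shows that the constant in (5) cannot be less than $4/3$. With $q=0$ and $a=b>0$, (7) and (8) give

$$\frac{ST}{\mathcal M-\mathcal J_a-\mathcal J_b}=\frac{4\,p/m}{1+2(c_a-s_a)} .$$

This tends to $4$ if we let $r_H\to\infty$ and then $a\to1$. So the constant in (6) cannot be less than $4$. In the same limit $|\mathcal A|+|\mathcal B|\to1$. Therefore *$ST/\mathcal M$ cannot be bounded by a multiple of any higher power of $1-|\mathcal A|-|\mathcal B|$ than the first*.

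Thus (5) is within a factor $3/2$ of the best possible bound, while (6) has the correct order of vanishing but a generous coefficient. Numerically, (6) improves on (5) only when $|\mathcal A|+|\mathcal B|>0.98$.

On the boundary, (4) with $\mathcal B=0$ recovers the bound on the entropy density of a vortical plasma used in [4]. It also shows that, when the bulk is described by the solutions of [6], a non-zero charge can only tighten that bound. This addresses the regime, left open in [4], in which neither the chemical potential nor the vorticity is negligible.

## 6. Conclusion: Complexity and the Energy Conditions

Suppose one accepts the proposed relation between complexity growth and $ST$. Then, restoring $L$, the black holes of minimal gauged supergravity obey $d\hat{\mathsf C}/dt<(2/\pi)\,\mathcal G$, where $\mathcal G$ is given by (3). Every black hole satisfying (i)–(iii) obeys

$$\frac{d\hat{\mathsf C}}{dt}\ \le\ \min\left\{\frac3\pi,\ \frac{150}\pi\left(1-\frac{|\mathcal A|+|\mathcal B|}{L}\right)\right\}.$$

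The gravitational inequalities (2), (5) and (6) hold whether or not one accepts it. They show that the suppression of $ST/\mathcal M$ by rapid rotation follows from the Einstein equations and the energy conditions. They also show that the suppression becomes complete when the *sum* $|\mathcal A|+|\mathcal B|$ reaches $L$.

Two questions remain open. We have not proved that the sharp bound $ST/\mathcal M\le\frac43\mathcal G$ holds under (i)–(iii), although the exact solutions suggest it. And our argument does not cover general scalar potentials, which can violate one or other of the two energy conditions.
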